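\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bn}{\mathbf{0}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
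\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pint}{\pi_{\mathrm{int}}}
\newcommand{\Sph}{\mathrm{S}_1^{d-1}}
\newcommand{\trans}{\,{}^{\mathrm{t}}\!}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Visible points of quasicrystals via non-divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Str\"ombergsson used Ratner's theorems to show that the visible points of a regular cut-and-project set have a positive density. We give a short proof whose only input from homogeneous dynamics is the non-divergence estimate of Kleinbock and Margulis. We show that, up to a set of arbitrarily small density, the visibility of a point can be decided by testing finitely many fixed multiples of it. The visible set is therefore approximated by regular cut-and-project sets. This also reduces the limit theorem for the directions of visible points to the earlier theorem for full cut-and-project sets.
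\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a locally finite subset of $\R^d$, where $d\geq2$ throughout. An observer at the origin sees the points of
\[
\hP=\{\bp\in\cP : t\bp\notin\cP\text{ for all }t\in(0,1)\},
\]
which are called \emph{visible}. One says that $\cP$ has \emph{constant density} $\theta(\cP)$ if
\[
\lim_{T\to\infty}T^{-d}\,\#(\cP\cap T\cD)=\theta(\cP)\vol(\cD)
\]
whenever $\cD\subset\R^d$ is bounded and $\vol(\partial\cD)=0$. The main purpose of this paper is to give a simpler proof of the following theorem of Marklof and Str\"ombergsson. The definitions are recalled in Section~\ref{sec:cp}; the lattice $\cL$ may be affine.

\begin{thm}[{\cite[Thm.~1]{vis}}]\label{thm:density}
For every regular cut-and-project set $\cP=\cP(\cW,\cL)$, both $\cP$ and $\hP$ have constant density, and $0<\theta(\hP)\leq\theta(\cP)$.
\end{thm}

Their second theorem describes the directions of the points. Let $\cQ$ have constant density $\theta(\cQ)>0$, and put $\cQ_T=\{\bq\in\cQ:0<\|\bq\|<T\}$. Write $\omega$ for the volume on the unit sphere $\Sph$. For $\bv\in\Sph$ and $\sigma>0$, let $\cN_T(\sigma,\bv,\cQ)$ be the number of $\bq\in\cQ_T$ for which $\bq/\|\bq\|$ lies in the open disc with center $\bv$ and $\omega$-volume $\sigma d/(\theta(\cQ)T^d)$. Finally set $\kappa_\cP=\theta(\hP)/\theta(\cP)$.

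\begin{thm}[{\cite[Thm.~2]{vis}}]\label{thm:directions}
Let $\cP$ be a regular cut-and-project set, and let $\lambda$ be a Borel probability measure on $\Sph$, absolutely continuous with respect to $\omega$. For $\cQ\in\{\cP,\hP\}$, $\sigma>0$ and $r\in\Z_{\geq0}$, the limit
\begin{equation}\label{eq:limit}
E(r,\sigma,\cQ)=\lim_{T\to\infty}\lambda(\{\bv\in\Sph:\cN_T(\sigma,\bv,\cQ)=r\})
\end{equation}
exists. It does not depend on $\lambda$, it is continuous in $\sigma$, and as $\sigma\to0$,
\begin{equation}\label{eq:small}
E(0,\sigma,\cP)=1-\kappa_\cP\sigma+o(\sigma),\qquad E(0,\sigma,\hP)=1-\sigma+o(\sigma).
\end{equation}
\end{thm}

The proof of Theorem~\ref{thm:density} in \cite{vis} (see also \cite{corr}) takes place on an orbit closure provided by Ratner's theorems \cite{Ratner}. It uses the equidistribution of expanding spheres in that space \cite{Shah,qc}, Siegel--Veech formulas for all points and for visible points, the almost everywhere continuity of the visible set, and a Tauberian argument. We know of no other proof in this generality. Explicit densities have since been found for lattices coming from real quadratic fields and for generic lattices, in work of Hammarhjelm \cite{Ham}, Gringlaz, Kumar and Weiss \cite{GKW}, and Shamir \cite{Shamir}. In those cases the possible ratios of two points on a ray are known in advance, and one can use inclusion--exclusion.

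We will show that for every $\cL$, finitely many ratios account for nearly all collinearities, even approximate ones.

\begin{thm}\label{thm:ratios}
Let $\cP$ be a regular cut-and-project set and let $\ve>0$. There are $\eta>0$ and a finite set $F$ of real algebraic numbers such that, for every large $T$, all but at most $\ve T^d$ points $\bp\in\cP_T$ satisfy
\begin{equation}\label{eq:good}
\bigl\{\bq\in\cP_T:\dist(\bq,\R\bp)\leq\eta T^{-1/(d-1)}\bigr\}\subset F\bp .
\end{equation}
\end{thm}

The idea is that the collinearity of $\bp$ and $\bq$ is a \emph{linear} condition on the wedge product of their lifts to $\cL$. Non-divergence \cite{KM} confines this product, in most directions, to a rational $\SL(d,\R)$-invariant subspace. A determinant then exhibits the ratio of $\bq$ to $\bp$ as a root of an integer polynomial of bounded degree and height.

Theorem~\ref{thm:ratios} implies that $\hP$ is approximated in density by regular cut-and-project sets, and Theorem~\ref{thm:density} follows from Weyl's equidistribution theorem. None of the ingredients of \cite{vis} listed above is needed. For Theorem~\ref{thm:directions} we also quote, as \cite{vis} does, the earlier result that the limit \eqref{eq:limit} exists for full cut-and-project sets \cite[Thm.~A.1]{qc}. That result rests on Ratner's work and is not reproved here. It is used only in Section~\ref{sec:directions}.

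The paper is organized as follows. Section~\ref{sec:cp} contains the definitions and a lemma on differences of cut-and-project sets. In Section~\ref{sec:avoid} we derive the consequence of non-divergence that we need, and in Section~\ref{sec:ratio} we apply it to collinear pairs. Theorems~\ref{thm:ratios}, \ref{thm:density} and \ref{thm:directions} are proved in Sections~\ref{sec:count}, \ref{sec:density} and \ref{sec:directions}.

\section{Cut-and-project sets}\label{sec:cp}

We work in the setting of \cite{qc,vis}. Vectors are rows. Let $\pi$ and $\pint$ be the projections of $\R^n=\R^d\times\R^m$ to its two factors, and identify the physical space $\R^d$ with $\R^d\times\{\bn\}$. In a vector space with a given lattice, a subspace is called \emph{rational} if it is spanned by lattice vectors.

For a lattice $\cL\subset\R^n$, let $\cA$ be the closure of $\pint(\cL)$, with identity component $\cA^\circ$ and Haar measure $\mu_\cA$. By Kronecker's theorem, $\cV=\R^d\times\cA^\circ$ is the smallest rational subspace containing $\R^d$. Let $\cW\subset\cA$ be a bounded set whose boundary in $\cA$ is $\mu_\cA$-null, and assume, as in \cite{qc,vis}, that $\pi$ is injective on $\cL\cap(\R^d\times\cW)$. We then call
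\[
\cP(\cW,\cL)=\pi\bigl(\cL\cap(\R^d\times\cW)\bigr)
\]
an \emph{admissible} set. It is a \emph{regular cut-and-project set} if moreover $\cW$ has non-empty interior in $\cA$. By Weyl equidistribution (\cite{Hof}, \cite[Prop.~3.2]{qc}), an admissible set has constant density $c_\cL\,\mu_\cA(\cW)$, where $c_\cL>0$. In particular it is regular if and only if its density is positive.

The same definition is made for an affine lattice $\cL$. This gives no new sets, since we may replace $\cL$ by the lattice in $\R^{n+1}$ generated by $\cL\times\{1\}$, and $\cW$ by $\cW\times\{1\}$; cf.\ \cite[Sec.~2.3]{qc}. From now on $\cL$ is a lattice.

\begin{lem}\label{lem:difference}
If $\cP,\cP'\subset\R^d$ are admissible, then so is $\cP\setminus\cP'$.
\end{lem}

\begin{proof}
Write $\cP=\cP(\cW,\cL)$ and $\cP'=\cP(\cW',\cL')$. Consider the lattice
\[
\cL''=\{(\bp,\bw,\bv):(\bp,\bw)\in\cL,\ \bv+(\bp,\bn)\in\cL'\},
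\]
with physical coordinate $\bp$. Let $\cF$ be a half-open fundamental parallelepiped for $\cL'$, and put $\cS=\cL'+(\{\bn\}\times\cW')$. Each $(\bp,\bw)\in\cL$ has exactly one extension $(\bp,\bw,\bv)\in\cL''$ with $\bv\in\cF$, and $\bp\in\cP'$ if and only if $\bv\in\cS$. Hence $\cP\setminus\cP'$ is obtained, injectively, from $\cL''$ and the bounded window
\[
\cW''=\cA''\cap\bigl(\cW\times(\cF\setminus\cS)\bigr).
\]

It remains to see that $\cW''$ has null boundary in each component $C$ of $\cA''$. The linear maps taking $(\bp,\bw,\bv)$ to $(\bp,\bw)$ and to $\bv+(\bp,\bn)$ send $\cL''$ onto $\cL$ and $\cL'$, and $\R^d$ onto $\R^d$. So they send $\cV''$ onto $\cV$ and $\cV'$. Therefore $\bw$ and $\pint(\bv)$ define affine maps from $C$ \emph{onto} components of $\cA$ and $\cA'$. Now $\cW''$ is defined by a Boolean combination of the conditions
\[
\bw\in\cW,\qquad\pint(\bv-\bl)\in\cW',\qquad\pi(\bv-\bl)=\bn,\qquad\bv\in\cF,
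\]
for finitely many $\bl\in\cL'$. Each condition defines a subset of $C$ with null boundary: the first two by surjectivity, the last two by convexity.
\end{proof}

\section{Avoiding an invariant subspace}\label{sec:avoid}

Let $G=\SL(d,\R)$, and let $\cB\subset\R^{d-1}$ be the open ball of radius $d$ about $\bn$. For $T>1$ and $\bx\in\R^{d-1}$ put $\rho=T^{1/(d-1)}$ and
\[
u(\bx)=\begin{pmatrix}1&-\bx\\0&1_{d-1}\end{pmatrix},\qquad
a_T=\begin{pmatrix}T^{-1}&0\\0&\rho1_{d-1}\end{pmatrix},\qquad
g_T(\bx)=u(\bx)a_T .
\]
For $\bp=(p_1,\bp')\in\R\times\R^{d-1}$ we have
\begin{equation}\label{eq:action}
\bp\,g_T(\bx)=\bigl(p_1/T,\ \rho(\bp'-p_1\bx)\bigr).
\end{equation}
This is the usual renormalization of a thin tube in the direction $(1,\bx)$, used with rotations in place of $u(\bx)$ in \cite{qc,vis}. All representations of $G$ below are real, finite-dimensional and polynomial, and carry a Euclidean norm. In each of them $G$ acts with determinant one.

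We use the non-divergence estimate in the following form.

\begin{thm}[Kleinbock and Margulis]\label{thm:KM}
Let $\Lambda$ be a lattice in a Euclidean space $V$, and let $D\geq1$. There are $C,\alpha>0$ with the following property. Let $A:\R^{d-1}\to\GL(V)$ be a polynomial map of degree at most $D$ such that $\sup_{\bx\in\cB}\|\bw A(\bx)\|\geq1$ for every non-zero product $\bw=\bv_1\wedge\dots\wedge\bv_j$ of vectors in $\Lambda$. Then, for all $s>0$,
\[
\vol\{\bx\in\cB:\|\bv A(\bx)\|<s\text{ for some }\bv\in\Lambda\setminus\{\bn\}\}\leq Cs^\alpha .
\]
\end{thm}

This is \cite[Thm.~5.2]{KM}, since polynomials of bounded degree are uniformly $(C,\alpha)$-good (apply \cite[Prop.~3.4]{KM} to the monomials and rescale). Its proof is an induction using the Besicovitch covering theorem.

The next lemma is a form of an observation of Shah \cite[Sec.~5]{Shah}. We include the proof.

\begin{lem}\label{lem:expand}
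If a representation $V$ of $G$ has no non-zero fixed vector, then $\sup_{\bx\in\cB}\|\bv g_T(\bx)\|\to\infty$ as $T\to\infty$, uniformly over unit vectors $\bv\in V$.
\end{lem}

\begin{proof}
The $a_T$ act diagonalizably, with eigenvalues $T^\beta$. Let $V^-$ be the sum of the eigenspaces with $\beta\leq0$. It suffices to show that the seminorm $\bv\mapsto\sup_{\bx\in\cB}\dist(\bv u(\bx),V^-)$ is a norm. If it vanishes at $\bv$, then the polynomial $\bv u(\bx)$ lies in $V^-$ for all $\bx\in\R^{d-1}$. A matrix $h\in G$ with first row $(*,0,\dots,0)$ preserves $V^-$, because $a_T^{-1}ha_T$ stays bounded as $T\to\infty$. The products $u(\bx)h$ are dense in $G$, so $\bv G\subset V^-$. On the span of $\bv G$, the $a_T$ thus have determinant one and no exponent $\beta>0$, and hence act trivially. Their conjugates generate $G$. So $\bv$ is fixed by $G$, and $\bv=\bn$.
\end{proof}

We now obtain an avoidance statement in the spirit of Dani and Margulis \cite{DM}. For the use of non-divergence with varying lower bounds on covolumes, compare \cite{K}.

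\begin{prop}\label{prop:avoid}
Let $V$ be a representation of $G$, $\Lambda\subset V$ a lattice, and $V'\subset V$ an invariant subspace. Let $U$ be the largest rational invariant subspace contained in $V'$. Given $R,\delta>0$, there is $\eta\in(0,1]$ such that for all large $T$, and all $\bx\in\cB$ outside a set of measure at most $\delta$,
\[
\bv\in\Lambda,\quad\|\bv g_T(\bx)\|\leq R,\quad\dist(\bv g_T(\bx),V')\leq\eta\quad\Longrightarrow\quad\bv\in U .
\]
\end{prop}

\begin{proof}
Passing to $V/U$, we may assume that $U=\{\bn\}$ and $k=\dim V\geq1$. Let $b_\eta$ be the linear map which is the identity on $V'$ and multiplies the orthogonal complement of $V'$ by $\eta^{-1}$. Set
\[
M=M(T,\eta)=\inf_{\bw}\,\sup_{\bx\in\cB}\|\bw g_T(\bx)b_\eta\|,
\]
where $\bw$ runs over the non-zero products $\bv_1\wedge\dots\wedge\bv_j$ of vectors in $\Lambda$, $1\leq j\leq k$.

We claim that $M\to\infty$ as $(T,\eta)\to(\infty,0)$. If not, the supremum is bounded along some sequence $(T_i,\eta_i,\bw_i)$ with $T_i\to\infty$, $\eta_i\to0$ and $j$ fixed. Since $b_\eta$ shortens no vector of $\bigwedge^jV$, the numbers $\sup_{\bx\in\cB}\|\bw_ig_{T_i}(\bx)\|$ are bounded too. Split $\bigwedge^jV$ into the space of fixed vectors and an invariant complement. The fixed component of $\bw_i$ is bounded, and the other component tends to zero by Lemma~\ref{lem:expand}. The $\bw_i$ lie in a lattice, so along a subsequence they equal one $G$-fixed vector $\bw=\bv_1\wedge\dots\wedge\bv_j\neq\bn$. Then $\|\bw b_{\eta_i}\|$ is bounded, which forces $\bw\in\bigwedge^jV'$. Thus $\bv_1,\dots,\bv_j$ span a non-zero rational invariant subspace of $V'$. This contradicts $U=\{\bn\}$ and proves the claim.

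Once $M\geq1$, Theorem~\ref{thm:KM} applies to $A(\bx)=M^{-1/k}g_T(\bx)b_\eta$, with constants independent of $T$ and $\eta$. A vector $\bv$ violating the implication is non-zero and satisfies $\|\bv A(\bx)\|<(R+1)M^{-1/k}$. So the exceptional $\bx$ have measure at most $C(R+1)^\alpha M^{-\alpha/k}$. By the claim, this is at most $\delta$ for small $\eta$ and large $T$.
\end{proof}

\section{Ratios of collinear points}\label{sec:ratio}

For the rest of the paper we fix a regular cut-and-project set $\cP=\cP(\cW,\cL)$. We let $G$ act on $\R^n$ by $(\bp,\bw)g=(\bp g,\bw)$.

\begin{prop}\label{prop:ratio}
Given $L,\delta>0$, there are $\eta_0\in(0,1]$ and a finite set $F$ of real algebraic numbers such that the following holds for all large $T$, and all $\bx\in\cB$ outside a set $\cE_T$ of measure at most $\delta$. If $g=g_T(\bx)$ and $\bp,\bq\in\cP\setminus\{\bn\}$ satisfy
\begin{equation}\label{eq:pair}
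\|\bp g\|\leq L,\qquad\|\bq g\|\leq L,\qquad\|\bp g\wedge\bq g\|\leq\eta_0,
\end{equation}
then $\bq\in F\bp$.
\end{prop}

\begin{proof}
Let $V'$ be the kernel of $\pi\wedge\pi:\bigwedge^2\R^n\to\bigwedge^2\R^d$. Let $U$ be the largest invariant subspace of $V'$ which is rational for the lattice $\bigwedge^2\cL$. An endomorphism $X$ of $\R^n$ acts on $\bigwedge^2\R^n$ as the derivation $\by\wedge\bz\mapsto\by X\wedge\bz+\by\wedge\bz X$. Define
\[
\fh=\{X\in\operatorname{End}(\R^n):\R^nX\subset\cV\text{ and the derivation }X\text{ preserves }U\}.
\]
These are rational linear conditions, so $\fh_\Z=\{X\in\fh:\cL X\subset\cL\}$ is a lattice in $\fh$. The space $\fh$ contains $\mathfrak{sl}(d,\R)$, and $G$ acts on it by $X\mapsto g^{-1}Xg$.

Put $R=L+\sup_{\bw\in\cW}\|\bw\|$. There are $\eta_0\in(0,1]$ and $R'>0$ such that, for large $T$ and for $\bx$ outside a set of measure at most $\delta$:
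\begin{enumerate}
\item[(i)] every $\bv\in\bigwedge^2\cL$ with $\|\bv g\|\leq R^2$ and $\dist(\bv g,V')\leq\eta_0$ lies in $U$;
\item[(ii)] the elements $X\in\fh_\Z$ with $\|g^{-1}Xg\|\leq R'$ span $\fh$.
\end{enumerate}
Indeed, (i) is Proposition~\ref{prop:avoid}. The same proposition, applied to $\fh$ and its zero subspace, bounds the shortest non-zero vector of $g^{-1}\fh_\Z g$ from below. The covolume of this lattice does not depend on $g$, so (ii) follows from Minkowski's second theorem.

Now assume \eqref{eq:pair}, and let $\by,\by'\in\cL\cap(\R^d\times\cW)$ be the lifts of $\bp,\bq$. Then $\|\by g\|,\|\by'g\|\leq R$, and (i) gives $\by\wedge\by'\in U\subset V'$. In particular $\bq=t\bp$ for some $t\in\R$. The vector $\bz=\by'-t\by$ satisfies $\pi(\bz)=\bn$ and $\by\wedge\bz\in U$.

The algebra $\mathfrak{sl}(d,\R)$ annihilates $\bz$, while $\by\,\mathfrak{sl}(d,\R)=\R^d$. Applying it to $\by\wedge\bz$, we find that $\be\wedge\bz\in U$ for all $\be\in\R^d$. Hence for $X\in\fh$ we have $\be X\wedge\bz+\be\wedge\bz X\in U\subset V'$, which says that $\be\wedge\pi(\bz X)=\bn$. As $\be$ is arbitrary and $d\geq2$, we conclude that
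\begin{equation}\label{eq:key}
\pi(\bz X)=\bn\qquad\text{for all }X\in\fh .
\end{equation}

On the other hand, $\by\fh$ is a rational subspace of $\cV$ containing $\R^d$, so it equals $\cV$. We may therefore choose $X_1,\dots,X_k$ among the elements in (ii) so that $\by X_1,\dots,\by X_k$ is a basis of $\cV$. Taking determinants with respect to a basis of the lattice $\cL\cap\cV$, set
\[
f(s)=\det\bigl((\by'-s\by)X_1,\dots,(\by'-s\by)X_k\bigr).
\]
This polynomial has integer coefficients and degree exactly $k\leq n$. By \eqref{eq:key}, the vectors $\bz X_i$ lie in a proper subspace of $\cV$, so $f(t)=0$. Finally, $g$ preserves $\cV$ and its volume, so we may compute $f$ from the vectors
\[
\by X_ig=(\by g)(g^{-1}X_ig),\qquad\by'X_ig=(\by'g)(g^{-1}X_ig).
\]
These have length $O(RR')$. The coefficients of $f$ are thus bounded independently of $T$, $\bx$, $\bp$ and $\bq$. Only finitely many polynomials can occur, and we take $F$ to be the set of their real roots.
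\end{proof}

\section{Proof of Theorem \ref{thm:ratios}}\label{sec:count}

We must check that a small set of directions cannot carry many points of $\cP$. This follows from a standard use of Poisson summation. In this section, implied constants depend only on $d$, $\cL$ and $\cW$.

\begin{lem}\label{lem:poisson}
For all large $T$, all $L\geq1$ and all measurable $\cE\subset\cB$,
\[
\int_\cE\#\{\bp\in\cP:\|\bp g_T(\bx)\|\leq L\}\,d\bx\ll L^d\vol(\cE)+1 .
\]
\end{lem}

\begin{proof}
Fix a Schwartz function $\psi\geq0$ on $\R^n$ such that $\psi(\bp,\bw)\geq1$ for $\|\bp\|\leq1$, $\bw\in\cW$, and $\widehat\psi$ is supported in the unit ball. Write $g=g_T(\bx)$, and let $\cL^*$ be the dual lattice. The integrand is at most
\[
\sum_{(\bp,\bw)\in\cL}\psi(L^{-1}\bp g,\bw)
=\frac{L^d}{\vol(\R^n/\cL)}\sum_{(\bxi,\bzeta)\in\cL^*}\widehat\psi(L\bxi\trans g^{-1},\bzeta).
\]
Only terms with $\|\bzeta\|\leq1$ occur. Those with $\bxi=\bn$ contribute $O(L^d\vol(\cE))$ to the integral. The others have $\|\bxi\|\gg1$, and for every $s>0$ there are $O(s^d)$ of them with $\|\bxi\|\leq s$. A term with $\bxi=(\xi_1,\bxi')\neq\bn$ vanishes unless
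\[
|\xi_1+\bxi'\cdot\bx|\leq(LT)^{-1}\quad\text{and}\quad\|\bxi'\|\leq\rho/L .
\]
For large $T$ and $\bx\in\cB$, this forces $\|\bxi\|\ll\|\bxi'\|\leq\rho/L$, and it confines $\bx$ to a set of measure $O((LT\|\bxi\|)^{-1})$. Summing dyadically and using $d\geq2$, we see that these terms contribute
\[
\ll\frac{L^{d-1}}T\sum_{\substack{0<\|\bxi\|\ll\rho/L\\ \|\bzeta\|\leq1}}\frac1{\|\bxi\|}
\ll\frac{L^{d-1}}T\Bigl(\frac\rho L\Bigr)^{d-1}=1.\qedhere
\]
\end{proof}

We turn to Theorem~\ref{thm:ratios}. It is enough to treat the points $\bp=(p_1,\bp')\in\cP_T$ with $|p_1|=\max_i|p_i|$. The other cases follow by permuting the coordinates, and we then take the union of the sets $F$ and the least $\eta$.

Let $L\geq3$. Apply Proposition~\ref{prop:ratio} with $\delta=L^{-d}$, and put $\eta=\eta_0/((d+2)L)$. Suppose that $\bp$ violates \eqref{eq:good}. Then some $\bq\in\cP_T\setminus F\bp$ has the form $\bq=\bq_0+\be$ with $\bq_0\in\R\bp$, $\|\bq_0\|<T$ and $\|\be\|\leq\eta/\rho$. Consider the $\bx$ with
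\[
\|\bx-\bp'/p_1\|<L/(3\rho T).
\]
They form a ball of volume $\gg L^{d-1}T^{-d}$, which lies in $\cB$ when $T$ is large. For such $\bx$ and $g=g_T(\bx)$, formula \eqref{eq:action} gives
\[
\|\bp g\|,\ \|\bq_0g\|\leq1+L/3,\qquad\|\be g\|\leq(d+2)\eta=\eta_0/L .
\]
Since $\bp g\wedge\bq g=\bp g\wedge\be g$, the inequalities \eqref{eq:pair} hold. But $\bq\notin F\bp$, so the whole ball lies in $\cE_T$.

Each such $\bp$ therefore contributes $\gg L^{d-1}T^{-d}$ to the integral in Lemma~\ref{lem:poisson} with $\cE=\cE_T$. That integral is $O(1)$, so there are $O(L^{1-d}T^d)$ such points. Choosing $L$ large completes the proof. \qed

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

For a finite set $F\subset\R$ define
\[
\cP^F=\cP\setminus\bigcup_{t\in F\cap(0,1)}t^{-1}\cP .
\]
Then $\hP\subset\cP^F\subset\cP$. Since $t^{-1}\cP=\cP(t^{-1}\cW,t^{-1}\cL)$, Lemma~\ref{lem:difference} shows that $\cP^F$ is admissible, and so it has constant density. Put $\theta^*=\inf_F\theta(\cP^F)\leq\theta(\cP)$.

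Let $\ve>0$ and take $F$ from Theorem~\ref{thm:ratios}. A point of $\cP^F\cap\cP_T$ which satisfies \eqref{eq:good} is visible. Hence, if $\cD$ has null boundary and lies in the open unit ball (as we may assume, by scaling),
\[
\theta^*\vol(\cD)-\ve\leq\liminf_{T\to\infty}\frac{\#(\hP\cap T\cD)}{T^d}
\leq\limsup_{T\to\infty}\frac{\#(\hP\cap T\cD)}{T^d}\leq\theta^*\vol(\cD).
\]
Letting $\ve\to0$, we see that $\hP$ has constant density
\begin{equation}\label{eq:inf}
\theta(\hP)=\inf_F\theta(\cP^F).
\end{equation}

To see that this is positive, let $v_d$ be the volume of the unit ball, and apply Theorem~\ref{thm:ratios} with $\ve=\frac12v_d\theta(\cP)$. A ray from the origin through a point satisfying \eqref{eq:good} contains at most $\#F$ points of $\cP_T$, and the first of them is visible. Thus $\#\hP_T\geq(\#\cP_T-\ve T^d)/\#F$, which gives $\theta(\hP)\geq\theta(\cP)/(2\,\#F)>0$. \qed

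\section{Proof of Theorem \ref{thm:directions}}\label{sec:directions}

We quote from \cite[Thm.~A.1]{qc} that, for every regular cut-and-project set $\cQ$, the limit \eqref{eq:limit} exists and is independent of $\lambda$. Let $\lambda_0=\omega/(dv_d)$ be the uniform probability measure on $\Sph$. For any $\cQ$ of positive constant density,
\begin{equation}\label{eq:mean}
\int\cN_T(\sigma,\bv,\cQ)\,d\lambda_0(\bv)=\frac{\sigma\,\#\cQ_T}{v_d\theta(\cQ)T^d}\longrightarrow\sigma\qquad(T\to\infty).
\end{equation}

We first prove that the limit exists for $\hP$. Given $\ve>0$, use \eqref{eq:inf} to choose $F$ such that $\sigma'=\sigma\theta(\cP^F)/\theta(\hP)$ is less than $\sigma+\ve$. The admissible set $\cP^F$ has positive density, so it is a regular cut-and-project set. The counts $\cN_T(\sigma',\bv,\cP^F)$ and $\cN_T(\sigma,\bv,\hP)$ refer to the same disc, so their difference is a non-negative integer. By \eqref{eq:mean}, for large $T$ they agree outside a set of $\lambda_0$-measure at most $\ve$. Hence the upper and lower limits of $\lambda(\{\bv:\cN_T(\sigma,\bv,\hP)=r\})$ both differ from $E(r,\sigma',\cP^F)$ by at most
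\[
\sup\{\lambda(S):\lambda_0(S)\leq\ve\}.
\]
By absolute continuity this tends to zero with $\ve$. So the limit exists, and it is independent of $\lambda$ because the numbers $E(r,\sigma',\cP^F)$ are.

Next, $\cN_T(\sigma,\bv,\cQ)$ is integer-valued and non-decreasing in $\sigma$. Taking $\lambda=\lambda_0$ and using \eqref{eq:mean}, we get $|E(r,\sigma_1,\cQ)-E(r,\sigma_2,\cQ)|\leq|\sigma_1-\sigma_2|$ for $\cQ\in\{\cP,\hP\}$. This proves continuity.

It remains to prove \eqref{eq:small}. Relation \eqref{eq:mean} gives $1-E(0,\sigma,\hP)\leq\sigma$. For the lower bound, fix $\ve>0$ and take $\eta$ from Theorem~\ref{thm:ratios}. Distinct visible points lie on distinct rays. So, for large $T$, any two points of $\hP_T$ which satisfy \eqref{eq:good} make an angle greater than $\eta T^{-d/(d-1)}$. The disc defining $\cN_T(\sigma,\bv,\hP)$ has radius $O(\sigma^{1/(d-1)}T^{-d/(d-1)})$. If $\sigma$ is small in terms of $\eta$, the discs of this radius about the directions of these points are therefore disjoint. There are at least $\#\hP_T-\ve T^d$ of them, and $\cN_T(\sigma,\bv,\hP)\geq1$ for $\bv$ in their union. Hence
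\[
1-E(0,\sigma,\hP)\geq\sigma\Bigl(1-\frac{\ve}{v_d\theta(\hP)}\Bigr)
\]
for all small $\sigma$, and the second relation in \eqref{eq:small} follows. Finally, as observed in \cite{vis}, $E(0,\sigma,\cP)=E(0,\kappa_\cP\sigma,\hP)$, because $\cP_T$ and $\hP_T$ have the same set of directions. This gives the first relation. \qed

\end{document}
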